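\documentclass[tbtags,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{property}[theorem]{Property}
\newtheorem{example}[theorem]{Example}
\def\N{{\mathbb N}}\def\Q{{\mathbb Q}}\def\C{{\mathbb C}}
\def\la{\lambda}\def\cO{{\mathcal O}}\def\cH{{\mathcal H}}\def\cF{{\mathcal F}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\KZ}{KZ}

\begin{document}

\title[$k$-Schur functions as projective characters]
{$k$-Schur functions, Macdonald polynomials, and projective characters
of Hecke algebras at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
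The indecomposable projective modules of the Hecke algebra at a primitive
$e$-th root of unity give symmetric functions that generate a subcone of
the Schur positive cone. We grade these functions by contents and prove
that, for every $e>k$, all $k$-Schur functions and all Macdonald
polynomials indexed by $k$-bounded partitions expand positively in them.
The same holds with the grading multiplied by any $a<e/k$ prime to $e$,
and this bound is sharp. Thus the $q,t$-Kostka polynomials factor
positively through the decomposition matrices of Hecke algebras. We deduce
that these matrices determine the filtration of the symmetric function
space underlying the $k$-Schur functions, that single coefficients of
$k$-Schur functions bound decomposition numbers, and that the dimension of
every irreducible module is a nonnegative combination of numbers of
standard $k$-tableaux, with coefficients read from these expansions. The
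proof turns graded modules into projective objects over a rational
Cherednik algebra.
\end{abstract}

\keywords{$k$-Schur functions, Macdonald polynomials, Hecke algebras,
Cherednik algebras}

\maketitle

\section{Introduction}

\subsection{Projective characters}
Recall that a symmetric function of degree $m$ is Schur positive exactly
when it is the Frobenius image of a representation of $S_m$. The same is
true of the Hecke algebra of $S_m$ at a generic parameter. At a primitive
$e$-th root of unity the Hecke algebra $\cH_m$ need not be semisimple, and
the characters of its projective modules form a smaller cone. This cone is
generated by the functions
\begin{equation}\label{ungraded}
\sum_{\nu\vdash m} d_{\nu\tau}\,s_\nu[X]\,,
\end{equation}
where $d_{\nu\tau}$ is the multiplicity of the irreducible module $D_\tau$
in the Specht module of shape $\nu$. The numbers $d_{\nu\tau}$ are values
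of affine Kazhdan--Lusztig polynomials, and they are computed by the
canonical basis of the basic representation of
$\widehat{\mathfrak{sl}}_e$ \cite{LLT,A}.

The $k$-Schur functions $s^{(k)}_\la[X;t]$ of \cite{LLM,LM1} are Schur
positive \cite{BMPS1,BMPS2}. At $t=1$ they are defined by tableaux on
$k+1$-cores \cite{LM2,LM3}, and they are polynomials in $h_1,\dots,h_k$.
Products of $h_1,\dots,h_k$ are projective characters whenever $e>k$, but
the $k$-Schur functions are signed sums of such products. Here we show
that they are nevertheless projective characters, and that the parameter
$t$ respects this structure.

To state the results, let $\kappa(\nu)$ be the sum of the contents of the
cells of $\nu$. We grade \eqref{ungraded} by setting
\begin{equation}\label{defG}
G^{(e)}_\tau[X;t]=\sum_{\nu\vdash m}
d_{\nu\tau}\;t^{(\kappa(\nu)-\kappa(\tau))/e}\,s_\nu[X]\,.
\end{equation}
The exponents that occur are nonnegative integers. This is not the grading
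of the canonical basis in \cite{LLT}.

\medskip
\noindent{\bf (Theorem~\ref{kschur})}
{\it Let $a\geq1$ be prime to $e$, with $ak<e$. Every $k$-Schur function
$s^{(k)}_\la[X;t]$ is an $\N[t]$-linear combination of the
$G^{(e)}_\tau[X;t^a]$.}
\medskip

For $e>|\la|$ this is Schur positivity. Each admissible pair $(a,e)$ with
$e\le|\la|$ imposes further linear relations and inequalities on the Schur
coefficients. The relations with $a=1$ already characterize the space
$\Lambda^{(k)}_t$ spanned by the $k$-Schur functions.

\medskip
\noindent{\bf (Theorem~\ref{filtration})}
{\it A symmetric function lies in $\Lambda^{(k)}_t$ if and only if, for
every $e>k$, it is a $\Q(t)$-linear combination of the $G^{(e)}_\tau[X;t]$.}
\medskip

Lapointe and Morse \cite{LM4} found that for certain shapes the number of
standard $k$-tableaux is the dimension of one of Wenzl's irreducible
modules at $e=k+1$. Theorem~\ref{kschur} extends this connection to all
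irreducible modules and all $e>k$.

\medskip
\noindent{\bf (Corollary~\ref{tableaux})}
{\it For $e>k$, the dimension of $D_\tau$ is the sum over $k$-bounded
$\la$ of the number of standard $k$-tableaux for $\la$, times the
multiplicity of $G^{(e)}_\tau[X;1]$ in $s^{(k)}_\la[X;1]$.}

\subsection{Macdonald expansion coefficients}
Let
\begin{equation}
H_\mu[X;q,t]=J_\mu\big[\tfrac{X}{1-t};q,t\big]
=\sum_\nu K_{\nu\mu}(q,t)\,s_\nu[X]\,.
\end{equation}
Haiman \cite{H2} proved that $K_{\nu\mu}(q,t)\in\N[q,t]$. The $k$-Schur
functions were introduced in order to explain this positivity by factoring
the $q,t$-Kostka matrix into two positive matrices. We obtain a different
family of positive factorizations, in which one factor is a decomposition
matrix.

\medskip
\noindent{\bf (Theorem~\ref{macdonald})}
{\it Let $a\geq1$ be prime to $e$, with $\mu_1+\cdots+\mu_a<e$. Then
\begin{equation}\label{factor}
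K_{\nu\mu}(q,t)=\sum_\tau d_{\nu\tau}\;t^{a(\kappa(\nu)-\kappa(\tau))/e}\,
K^{e,a}_{\tau\mu}(q,t)\,,
\end{equation}
where $K^{e,a}_{\tau\mu}(q,t)\in\N[q,t]$ and
$K^{e,a}_{\tau\mu}(1,1)=\dim D_\tau$.}
\medskip

The proofs start from graded modules over $\C[y_1,\dots,y_m]\rtimes S_m$.
For Macdonald polynomials these are the Garsia--Haiman modules. For
$k$-Schur functions they are the modules proposed by Chen and Haiman
\cite{C} and obtained by Kato \cite{K}. In both cases only certain
irreducible representations of $S_m$ occur among the syzygies. We show
that this restriction makes the induced module over the rational Cherednik
algebra projective. The Euler element then splits the induced module, and
the splitting recovers the variable $t$.

The closest earlier result concerns the coinvariant algebra, which is the
case $k=1$. Thelin \cite{T}, for cyclic groups, and Losev \cite{Lo}, for
totally aspherical parameters, identified the module induced from it with
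the projective object representing the Knizhnik--Zamolodchikov functor.
Splitting induced modules by the Euler element goes back to the
construction of projective objects in \cite{GGOR}. Kato \cite{K} derives
from the same restriction on syzygies a different refinement of Macdonald
positivity, in terms of affine Demazure characters.

Our results use Haiman's theorem and do not reprove it. They also fall
short of the problem posed in \cite{LM2}: we do not construct a
$q,t$-statistic on $k$-tableaux, and the $k$-Schur positivity of Macdonald
polynomials is neither assumed nor proved.

\tableofcontents

\section{Definitions}

\subsection{Partitions}
We follow \cite{M} for symmetric functions and write $\unrhd$ for the
dominance order. A partition $\la$ is {\it $k$-bounded} if $\la_1\le k$,
and {\it $e$-restricted} if $\la_i-\la_{i+1}<e$ for all $i$. We set
$$
n(\la)=\sum_i(i-1)\la_i\,,\qquad
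\kappa(\la)=\sum_{(i,j)\in\la}(j-i)\,.
$$
The function $\kappa$ increases with dominance. The irreducible
representation of $S_m$ with Frobenius image $s_\nu$ is denoted $S^\nu$.
The sum of all transpositions acts on it by the scalar $\kappa(\nu)$.

The space $\Lambda^{(k)}_t$ is the $\Q(t)$-span of the Hall--Littlewood
polynomials $H_\mu[X;0,t]$ with $\mu_1\le k$. The $k$-Schur functions form
a basis of it, and
\begin{equation}\label{unitri}
s^{(k)}_\la[X;t]=s_\la[X]+\sum_{\nu\rhd\la}\pi_{\nu\la}(t)\,s_\nu[X]\,.
\end{equation}
Their definition in \cite{LM1} agrees with the one by Catalan functions
\cite{BMPS1,BMPS2}.

\subsection{Hecke algebras}\label{hecke}
Throughout, $e\ge2$ and $\cH_m$ is the Hecke algebra of $S_m$ over $\C$ at
a primitive $e$-th root of unity. The following facts can be found in
\cite{Ma}. The irreducible modules $D_\tau$ are indexed by the
$e$-restricted partitions of $m$. The decomposition numbers do not depend
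on the choice of the root. They satisfy $d_{\tau\tau}=1$, and
$d_{\nu\tau}=0$ unless $\nu\unrhd\tau$ and $\nu,\tau$ have the same
$e$-core.

Partitions of the same size with the same $e$-core have the same multiset
of contents modulo $e$. Hence \eqref{defG} has coefficients in $\N[t]$.
By unitriangularity, the $G^{(e)}_\tau$ are linearly independent.

If $\tau$ is an $e$-core then $G^{(e)}_\tau=s_\tau$. Adding a rim hook of
size $e$ to an $e$-core gives $e$ partitions
$\nu^0\lhd\cdots\lhd\nu^{e-1}$. All but the last are $e$-restricted, and
\begin{equation}\label{weightone}
G^{(e)}_{\nu^i}[X;t]=s_{\nu^i}[X]
+t^{(\kappa(\nu^{i+1})-\kappa(\nu^i))/e}\,s_{\nu^{i+1}}[X]
\qquad(0\le i\le e-2)\,.
\end{equation}

\begin{example}\label{exG}
In degree $4$, the functions that are not single Schur functions are, for
$e=3$ and $e=4$,
\begin{gather*}
G^{(3)}_{22}=s_{22}+t^2s_4\,,\qquad G^{(3)}_{1111}=s_{1111}+t^2s_{22}\,,\\
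G^{(4)}_{31}=s_{31}+ts_4\,,\qquad G^{(4)}_{211}=s_{211}+ts_{31}\,,\qquad
G^{(4)}_{1111}=s_{1111}+ts_{211}\,.
\end{gather*}
\end{example}

\subsection{Cherednik algebras}
Fix $a\geq1$ prime to $e$ and let $c=a/e$. The rational Cherednik algebra
$\mathbf H$ is generated by $\C S_m$ and two sets of commuting variables
$x_1,\dots,x_m$ and $y_1,\dots,y_m$. The group permutes each set, and
$$
[y_i,x_j]=c\,s_{ij}\quad(i\ne j)\,,\qquad
[y_i,x_i]=1-c\sum_{j\ne i}s_{ij}\,,
$$
where $s_{ij}$ is a transposition. Let $A=\C[y]\rtimes S_m$.
Multiplication identifies $\C[x]\otimes A$ with $\mathbf H$. The Euler
element
\begin{equation}
\mathrm{eu}=\sum_ix_iy_i-c\sum_{i<j}s_{ij}
\end{equation}
commutes with $S_m$ and satisfies $[\mathrm{eu},x_i]=x_i$ and
$[\mathrm{eu},y_i]=-y_i$.

The category $\cO$ consists of the finitely generated $\mathbf H$-modules
on which the $y_i$ act locally nilpotently. Its objects have finite length
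and are finitely generated over $\C[x]$. An object is {\it torsion} if its
support lies in the union of the hyperplanes $x_i=x_j$.

For a finite dimensional $A$-module $M$ on which the $y_i$ are nilpotent,
let
$$
\Delta(M)=\mathbf H\otimes_AM\in\cO\,.
$$
This is an exact functor, and
$\Hom_{\mathbf H}(\Delta(M),N)=\Hom_A(M,N)$. Letting the $y_i$ act by zero
on $S^\nu$ gives the standard module $\Delta(\nu)$. We use three results
of Ginzburg, Guay, Opdam and Rouquier \cite{GGOR}.

\begin{itemize}
\item[(O1)] $\cO$ is a highest weight category with standard objects
$\Delta(\nu)$. As an $A$-module, the costandard object $\nabla(\nu)$ is
$\C[y]^\vee\otimes S^\nu$, where $\C[y]^\vee$ is the graded dual of
$\C[y]$. The projective cover of a simple object $L$ has a standard
filtration in which $\Delta(\nu)$ occurs $[\Delta(\nu):L]$ times.
\item[(O2)] There is an exact functor $\KZ$ which identifies the quotient
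of $\cO$ by the torsion objects with the category of finite dimensional
$\cH_m$-modules. The module $\KZ\Delta(\nu)$ has the same composition
factors as the Specht module of shape $\nu$.
\item[(O3)] The projective cover of a simple object that is not torsion is
injective. In particular it has a costandard filtration.
\end{itemize}

By (O2), the simple objects that are not torsion may be labeled $L_\tau$,
with $\KZ L_\tau=D_\tau$. Write $P_\tau$ for the projective cover of
$L_\tau$. By (O1) and (O2),
\begin{equation}\label{bgg}
\Delta(\nu)\text{ occurs }d_{\nu\tau}\text{ times in a standard filtration
of }P_\tau\,.
\end{equation}

\section{Graded modules and their syzygies}

We grade $A$ by $\deg y_i=1$. In what follows, a {\it graded module} is a
finite dimensional $A$-module $M=\bigoplus_{d\ge0}M_d$ graded compatibly
with $A$. Its Frobenius series is
$$
\cF_M[X;t]=\sum_{d,\nu}[M_d:S^\nu]\,t^d\,s_\nu[X]\,.
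$$
The minimal graded free resolution of $M$ over $\C[y]$ can be chosen
$S_m$-equivariant. It is then a projective resolution over $A$:
\begin{equation}\label{resolution}
0\to A\otimes_{\C S_m}T_m\to\cdots\to A\otimes_{\C S_m}T_0\to M\to0\,,
\qquad T_i=\Tor^{\C[y]}_i(M,\C)\,.
\end{equation}

\begin{definition}
A partition $\nu$ is a {\it syzygy type} of $M$ if $S^\nu$ occurs in some
$T_i$. We call $M$ {\it $(a,e)$-bounded} if each of its syzygy types
satisfies $\nu_1+\cdots+\nu_a<e$.
\end{definition}

By minimality, $\Ext^i_A(M,S^\nu)=\Hom_{S_m}(T_i,S^\nu)$. So $\nu$ is a
syzygy type exactly when $\Ext^\bullet_A(M,S^\nu)\ne0$. In this language,
the construction and the $\Ext$-orthogonality theorem of Kato \cite{K}
give the following.

\begin{property}\label{kato}
For each $k$-bounded $\la$ there is a graded module with Frobenius series
$s^{(k)}_\la[X;t]$, all of whose syzygy types are $k$-bounded.
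\end{property}

This is among the unconditional results of \cite{K}. It does not depend on
the conjecture on filtrations stated there. The corresponding statement
for Macdonald polynomials comes from Haiman's work.

\begin{property}\label{haiman}
For each $\mu\vdash m$ there are graded modules
$M^{(0)},\dots,M^{(n(\mu'))}$, all of whose syzygy types satisfy
$\nu\unlhd\mu$, such that
$$
H_\mu[X;q,t]=\sum_iq^{\,n(\mu')-i}\,\cF_{M^{(i)}}[X;t]\,.
$$
\end{property}

\begin{proof}
Let $R_\mu$ be the Garsia--Haiman module, a bigraded quotient of
$\C[z_1,\dots,z_m,y_1,\dots,y_m]$. By \cite{H2}, its Frobenius series is
$\sum_\nu t^{n(\mu)}K_{\nu\mu}(q,t^{-1})\,s_\nu$, where $q$ and $t$ record
the degrees in $z$ and $y$. Let $M^{(i)}$ be the part of $z$-degree $i$ in
$R_\mu\otimes\mathrm{sgn}$. The formula follows from the symmetry
$$
K_{\nu\mu}(q,t)=q^{n(\mu')}t^{n(\mu)}K_{\nu'\mu}(q^{-1},t^{-1})
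$$
of \cite[VI.8]{M}.

Let $S$ be the local ring of the isospectral Hilbert scheme at the point
over the monomial ideal of $\mu$. Haiman proves that $S$ is
Cohen--Macaulay \cite{H2}, and obtains the following consequences in
deriving the character formula \cite{H1,H2}.
\begin{itemize}
\item $R_\mu=S/(u)$ for a regular sequence $u=(u_1,\dots,u_{2m})$ of
$S_m$-invariants.
\item $y_1,\dots,y_m$ is a regular sequence in $S$.
\item Every $S^\rho$ occurring in $S/(y)$ has $\rho\unrhd\mu'$.
\end{itemize}
The Koszul homology of the combined sequence $(y,u)$ on $S$ can be
computed by dividing first by either part. This identifies
$\Tor^{\C[y]}_\bullet(R_\mu,\C)$ with the Koszul homology of $u$ on
$S/(y)$. Since the $u_j$ are invariant, only representations $S^\rho$ with
$\rho\unrhd\mu'$ occur in it. Tensoring with the sign representation
replaces $\rho$ by $\nu=\rho'\unlhd\mu$.
\end{proof}

\section{Torsion modules}

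We now show that the irreducible representations of $S_m$ in a torsion
object satisfy the opposite inequality. Two further results are needed.

The first is due to Bezrukavnikov and Etingof \cite{BE}. Let
$N\in\cO$, and let $b\in\C^m$ have stabilizer $W_b$ with fixed space $U$.
There is an object $\mathrm{Res}_bN$ in the category $\cO$ for $W_b$
acting on $\C^m/U$, with the same parameter $c$, having this property: the
completion $\widehat N_b$ of $N$ at $b$ is $W_b$-equivariantly isomorphic,
as a coherent sheaf, to the completion at the origin of
$\mathrm{Res}_bN\otimes\C[U]$.

The second is due to Berest, Etingof and Ginzburg \cite{BEG}. For $r\ge2$
and $c=a/e>0$, the Cherednik algebra of $S_r$ acting on $\C^{r-1}$ has a
nonzero finite dimensional module only if $r=e$. It then has exactly one
irreducible such module $L_0$. The trace of $w\in S_e$ on $L_0$ is
$a^{\,\mathrm{cyc}(w)-1}$, where $\mathrm{cyc}(w)$ is the number of cycles
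of $w$.

\begin{proposition}\label{torsion}
If $S^\nu$ occurs in a torsion object of $\cO$, then
$\nu_1+\cdots+\nu_a\ge e$.
\end{proposition}

\begin{proof}
It suffices to treat a simple torsion object $L$. Choose a point $b$ in
its support whose stabilizer $W_b$ is minimal. Since $L$ is torsion, $W_b$
is a nontrivial Young subgroup. By minimality, every point of the support
near $b$ is fixed by $W_b$. Hence $\mathrm{Res}_bL$ is supported at the
origin, so it is nonzero and finite dimensional.

Take a factor $S_r$ of $W_b$ with $r\geq2$, and restrict $\mathrm{Res}_bL$
to the Cherednik algebra of this factor. We find that $r=e$ and that all
composition factors are $L_0$. The sum of $a$ copies of $L_0$ has the same
$S_e$-character as $(\C^a)^{\otimes e}$. Therefore every $S^\rho$ occurring
in $L_0$ has at most $a$ rows. The same holds for every irreducible
representation of $S_e$ occurring in $\widehat L_b$, since $S_e$ acts
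trivially on $\C[U]$.

Let $\mathfrak m\subset\C[x]^{S_m}$ be the maximal ideal of the orbit of
$b$. For symmetric $f$, the commutator $[y_i,f]$ is $\partial f/\partial
x_i$. Thus $y_i\mathfrak m^jL\subseteq\mathfrak m^{j-1}L$, and
$\bigcap_j\mathfrak m^jL$ is an $\mathbf H$-submodule. It is proper because
$b$ is in the support, so it is zero. Consequently $L$ embeds in its
$\mathfrak m$-adic completion, which as an $S_m$-module is
$\mathrm{Ind}_{W_b}^{S_m}\widehat L_b$.

By Frobenius reciprocity, if $S^\nu$ occurs in $L$ then its restriction to
$S_e$ contains some $S^\rho$ with at most $a$ rows. The branching rule
gives $\rho\subseteq\nu$, and so $\nu_1+\cdots+\nu_a\ge|\rho|=e$.
\end{proof}

\section{Projective modules}

\begin{theorem}\label{projective}
If $M$ is an $(a,e)$-bounded graded module, then $\Delta(M)$ is a direct
sum of copies of the modules $P_\tau$.
\end{theorem}

The proof uses the functors
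$$
F^i(N)=\Ext^i_A(M,N)\qquad(N\in\cO)\,.
$$
By \eqref{resolution}, they are the cohomology groups of a complex with
terms $\Hom_{S_m}(T_i,N)$. In particular $F^i=0$ for $i>m$.

\begin{lemma}\label{vanish}
Let $M$ be $(a,e)$-bounded.
\begin{itemize}
\item[{\rm(i)}] If $N$ is torsion, then $F^i(N)=0$ for all $i\ge0$.
\item[{\rm(ii)}] $F^i(P_\tau)=0$ for all $i\ge1$ and all $\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Proposition~\ref{torsion}, no irreducible representation of $S_m$
occurs in both $T_i$ and $N$. So every term of the complex is zero.

(ii) For a finitely generated graded $A$-module $B$, (O1) gives a natural
isomorphism
$$
\Hom_A(B,\nabla(\nu))\cong\bigoplus_d\Hom_{S_m}(B_d,S^\nu)\,.
$$
The right side is exact in $B$. Applying this to \eqref{resolution} shows
that $F^i(\nabla(\nu))=0$ for $i\ge1$. The claim now follows from (O3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{projective}]
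Let $N\in\cO$. Put
$$
P=\bigoplus_\tau P_\tau\otimes\Hom_{\mathbf H}(P_\tau,N)\,,
$$
and let $I$ and $K$ be the image and kernel of the evaluation map
$P\to N$. Every map $P_\tau\to N/I$ lifts to $N$, and the lift has image
in $I$. Hence no $L_\tau$ is a composition factor of $N/I$, which means
that $N/I$ is torsion. The two parts of Lemma~\ref{vanish} give
\begin{equation}\label{shift}
F^i(N)\cong F^i(I)\cong F^{i+1}(K)\qquad(i\ge1)\,.
\end{equation}
Since $K$ is again in $\cO$ and $F^{m+1}=0$, descending induction on $i$
shows that $F^i$ vanishes on $\cO$ for every $i\ge1$.

It follows that $F^0=\Hom_{\mathbf H}(\Delta(M),-)$ is exact on $\cO$.
Thus $\Delta(M)$ is projective, and is a sum of projective covers of its
simple quotients. None of these quotients is torsion, by
Lemma~\ref{vanish}(i).
\end{proof}

Theorem~\ref{projective} accounts for the value of $\cF_M$ at $t=1$. The
Euler element allows us to recover the grading.

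\begin{theorem}\label{graded}
If $M$ is an $(a,e)$-bounded graded module, then
$$
\cF_M[X;t]=\sum_\tau b_\tau(t)\,G^{(e)}_\tau[X;t^a]
\qquad\text{with }b_\tau(t)\in\N[t]\,.
$$
\end{theorem}

\begin{proof}
The algebra $\mathbf H$ is graded by $\deg y_i=1$ and $\deg x_i=-1$, and
$\Delta(M)=\C[x]\otimes M$ is graded accordingly. Let $\partial$ be the
operator that multiplies a homogeneous vector of $\Delta(M)$ by its
degree. Then $[\partial,y_i]=y_i$ and $[\partial,x_i]=-x_i$. Therefore
$$
\varepsilon=\mathrm{eu}+\partial
$$
is an endomorphism of the $\mathbf H$-module $\Delta(M)$.

The submodules $M_{\ge d}$ of $M$ induce an $\varepsilon$-stable
filtration of $\Delta(M)$. Its quotients are the modules $\Delta(M_d)$,
where the $y_i$ act on $M_d$ by zero. If $v$ lies in a copy of $S^\nu$ in
$M_d$, then in this quotient
$$
\varepsilon(1\otimes v)=\big(d-c\,\kappa(\nu)\big)(1\otimes v)\,.
$$
Such vectors generate a copy of $\Delta(\nu)$, so $\varepsilon$ acts on
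that whole copy by the same scalar. Hence $\Delta(M)$ is the direct sum of
finitely many generalized eigenspaces $\Delta(M)_\theta$ of $\varepsilon$.
Moreover $\Delta(M)_\theta$ has a standard filtration in which
$\Delta(\nu)$ occurs $[M_{\theta+c\kappa(\nu)}:S^\nu]$ times. Here $M_d=0$
if $d\notin\N$.

By Theorem~\ref{projective}, we have
$\Delta(M)_\theta\cong\bigoplus_\tau P_\tau^{\oplus n_{\tau,\theta}}$ for
some $n_{\tau,\theta}\in\N$. Multiplicities in a standard filtration do
not depend on the filtration, so \eqref{bgg} gives
\begin{equation}\label{compare}
[M_{\theta+c\kappa(\nu)}:S^\nu]=\sum_\tau n_{\tau,\theta}\,d_{\nu\tau}\,.
\end{equation}
Taking $\nu=\tau$ shows that $\theta+c\kappa(\tau)\in\N$ whenever
$n_{\tau,\theta}\ne0$. Thus
$$
b_\tau(t)=\sum_\theta n_{\tau,\theta}\,t^{\theta+c\kappa(\tau)}\in\N[t]\,.
$$
Multiply \eqref{compare} by $t^{\theta+c\kappa(\nu)}s_\nu$ and sum over
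$\theta$ and $\nu$. Since $c=a/e$, the result is the stated formula.
\end{proof}

\section{Positivity}

We can now prove the two positivity theorems.

\begin{theorem}\label{kschur}
Let $a\geq1$ be prime to $e$, with $ak<e$. For every $k$-bounded $\la$,
\begin{equation}\label{defb}
s^{(k)}_\la[X;t]=G^{(e)}_\la[X;t^a]
+\sum_{\tau\rhd\la}b_{\tau\la}(t)\,G^{(e)}_\tau[X;t^a]
\qquad\text{with }b_{\tau\la}(t)\in\N[t]\,.
\end{equation}
\end{theorem}

\begin{proof}
A $k$-bounded partition $\nu$ has $\nu_1+\cdots+\nu_a\le ak<e$. So the
module of Property~\ref{kato} is $(a,e)$-bounded, and Theorem~\ref{graded}
gives an expansion with coefficients in $\N[t]$. As there is no
cancellation, each $\tau$ in this expansion also occurs in the Schur
expansion \eqref{unitri}. Hence $\tau\unrhd\la$. Comparing the
coefficients of $s_\la$ shows that $\tau=\la$ has coefficient $1$.
\end{proof}

\begin{theorem}\label{macdonald}
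Let $a\geq1$ be prime to $e$, with $\mu_1+\cdots+\mu_a<e$. Then
$$
H_\mu[X;q,t]=\sum_\tau K^{e,a}_{\tau\mu}(q,t)\,G^{(e)}_\tau[X;t^a]\,,
$$
where $K^{e,a}_{\tau\mu}(q,t)\in\N[q,t]$ and
$K^{e,a}_{\tau\mu}(1,1)=\dim D_\tau$.
\end{theorem}

\begin{proof}
If $\nu\unlhd\mu$ then $\nu_1+\cdots+\nu_a<e$. So Theorem~\ref{graded}
applies to each module in Property~\ref{haiman}, which gives the
expansion. The number $K_{\nu\mu}(1,1)$ is the dimension of the Specht
module of shape $\nu$, and therefore equals
$\sum_\tau d_{\nu\tau}\dim D_\tau$. The last assertion follows because the
$G^{(e)}_\tau[X;1]$ are linearly independent.
\end{proof}

\begin{example}\label{exmac}
With the functions of Example~\ref{exG} and $a=1$,
\begin{align*}
H_{22}
&=t^2s_4+(t+qt+qt^2)s_{31}+(1+q^2t^2)s_{22}+(q+qt+q^2t)s_{211}+q^2s_{1111}\\
&=(t+qt+qt^2)G^{(3)}_{31}+G^{(3)}_{22}+(q+qt+q^2t)G^{(3)}_{211}
+q^2G^{(3)}_{1111}\\
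&=t\,G^{(4)}_{31}+(1+q^2t^2)G^{(4)}_{22}+(q+qt)G^{(4)}_{211}
+q^2G^{(4)}_{1111}\,.
\end{align*}
For $k=2$ and $e=5$, both $a=1$ and $a=2$ are allowed. The terms of hook
shape in $s^{(2)}_{221}$ are $t\,s_{311}+(t^2+t^3)s_{41}+t^4s_5$, and their
sum equals both
$$
t\,G^{(5)}_{311}[X;t]+t^3G^{(5)}_{41}[X;t]
\qquad\text{and}\qquad
t\,G^{(5)}_{311}[X;t^2]+t^2G^{(5)}_{41}[X;t^2]\,.
$$
\end{example}

The bound in Theorem~\ref{kschur} cannot be improved.

\begin{property}
If $a$ is prime to $e$ and $ak\ge e$, then some $k$-Schur function of
degree $e$ is not in the $\Q(t)$-span of the $G^{(e)}_\tau[X;t^a]$.
\end{property}

\begin{proof}
Evaluate at the alphabet $X=1-u$. The Schur function of the hook
$(e-j,1^j)$ becomes $(1-u)(-u)^j$, and all other Schur functions of degree
$e$ vanish. A partition of $e$ that is not a hook is an $e$-core, and the
values of $\kappa$ on consecutive hooks differ by $e$. By
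\eqref{weightone}, every $G^{(e)}_\tau[1-u;t^a]$ of degree $e$ therefore
vanishes at $u=t^a$.

Since $ak\ge e$, there is a $k$-bounded $\mu\vdash e$ with
$\ell(\mu)\le a$. By \cite[III.2]{M},
$$
H_\mu[1-u;0,t]=t^{n(\mu)}\prod_{i=1}^{\ell(\mu)}(1-ut^{1-i})\,,
$$
which is nonzero at $u=t^a$. As $H_\mu[X;0,t]$ is a combination of
$k$-Schur functions, one of them lies outside the span.
\end{proof}

\section{The filtration $\Lambda^{(k)}_t$}

\begin{theorem}\label{filtration}
For every $k\geq 1$,
$$
\Lambda^{(k)}_t=\bigcap_{e>k}\ \mathrm{span}_{\Q(t)}
\big\{G^{(e)}_\tau[X;t]\big\}\,,
$$
where $\tau$ runs over all $e$-restricted partitions.
\end{theorem}

\begin{proof}
Fix a degree $m$ and let $V$ be the part of degree $m$ of the right side.
By Theorem~\ref{macdonald} with $a=1$ and $q=0$, it contains
$H_\mu[X;0,t]$ for each $k$-bounded $\mu\vdash m$. It remains to show that
$\dim V$ is at most the number of these $\mu$.

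We first claim that $p_e^\perp G^{(e)}_\tau[X;1]=0$. Let $\delta$ be the
linear map that sends $s_\nu$ to the class of the Specht module of shape
$\nu$ in the Grothendieck group of $\cH_{|\nu|}$. Then
$\langle G^{(e)}_\tau[X;1],f\rangle$ is the coefficient of $D_\tau$ in
$\delta(f)$. The map $\delta$ takes products to induction products, since
induction is exact and commutes with specialization of the parameter. We
have $p_e=\sum_j(-1)^js_{(e-j,1^j)}$, and \eqref{weightone} for the empty
core shows that $\delta(p_e)=0$. Hence $\delta(p_eg)=0$ for all $g$, which
proves the claim.

Now let $R\subset\Q(t)$ be the ring of functions regular at $t=1$. Let
$V_R$ consist of the elements of $V$ whose Schur coefficients lie in $R$.
It is a saturated submodule of a free module over a discrete valuation
ring. So its image under $t\mapsto1$ has dimension $\dim V$.

For each $e>k$, unitriangularity shows that an element of $V_R$ is an
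$R$-linear combination of the $G^{(e)}_\tau[X;t]$. By the claim, its value
at $t=1$ is killed by $p_e^\perp$ for all $e>k$. That value thus lies in
$\Q[p_1,\dots,p_k]$, whose dimension in degree $m$ is the number of
$k$-bounded partitions of $m$.
\end{proof}

\section{Decomposition numbers and $k$-tableaux}

We close with three consequences. The first gives explicit inequalities
among $q,t$-Kostka polynomials.

\begin{corollary}
Let $a\geq1$ be prime to $e$, with $\mu_1+\cdots+\mu_a<e$. Let
$\nu^0\lhd\cdots\lhd\nu^{e-1}$ be the partitions obtained by adding a rim
hook of size $e$ to an $e$-core of size $|\mu|-e$. For $0\le j\le e-1$,
$$
\sum_{i=0}^{j}(-1)^{j-i}\,t^{a(\kappa(\nu^j)-\kappa(\nu^i))/e}\,
K_{\nu^i\mu}(q,t)\in\N[q,t]\,,
$$
and the sum is zero when $j=e-1$.
\end{corollary}

\begin{proof}
Substitute \eqref{weightone} in \eqref{factor}. The sum telescopes to
$K^{e,a}_{\nu^j\mu}(q,t)$ if $j<e-1$, and to zero if $j=e-1$.
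\end{proof}

In the other direction, we obtain bounds on decomposition numbers. They
sharpen the classical bound of $d_{\nu\la}$ by the Kostka number
$K_{\nu\la}$.

\begin{corollary}
Let $a\geq1$ be prime to $e$, and put $r=a(\kappa(\nu)-\kappa(\la))/e$.
\begin{itemize}
\item[{\rm(i)}] If $\la$ is $k$-bounded and $ak<e$, then $d_{\nu\la}$ is at
most the coefficient of $t^rs_\nu$ in $s^{(k)}_\la[X;t]$.
\item[{\rm(ii)}] If $\la_1+\cdots+\la_a<e$, then $d_{\nu\la}$ is at most the
number of semi-standard tableaux of shape $\nu$, evaluation $\la$ and
charge $r$.
\end{itemize}
\end{corollary}

\begin{proof}
The first term of \eqref{defb} contributes $d_{\nu\la}t^rs_\nu$, and all
other terms are nonnegative. This proves (i).

For (ii), the Schur expansion of $H_\la[X;0,t]$ is unitriangular and its
coefficients count tableaux by charge \cite[III.6]{M}. As in the proof of
Theorem~\ref{kschur}, we get $K^{e,a}_{\la\la}(0,t)=1$, and the same
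argument applies.
\end{proof}

Finally we return to tableaux on cores. For $k$-bounded $\la$ and $\mu$,
let $K^{(k)}_{\la\mu}$ be the number of $k$-tableaux of evaluation $\mu$
whose shape is the $k+1$-core associated to $\la$. When $\mu=(1^m)$, this
is the number of reduced words of the affine permutation $\sigma_\la$
\cite{LM2}. By \cite{LM3,LLMS,BMPS1},
\begin{equation}\label{kkostka}
h_\mu[X]=\sum_\la K^{(k)}_{\la\mu}\,s^{(k)}_\la[X;1]\,.
\end{equation}
Let $M^\mu$ be the $\cH_m$-module induced from the trivial module of the
parabolic subalgebra of type $\mu$. Let $b_{\tau\la}$ be the coefficient of
$G^{(e)}_\tau[X;1]$ in $s^{(k)}_\la[X;1]$. By Theorem~\ref{kschur}, these
are nonnegative integers with $b_{\la\la}=1$ whenever $e>k$.

\begin{corollary}\label{tableaux}
Let $e>k$. For every $e$-restricted $\tau\vdash m$ and every $k$-bounded
$\mu\vdash m$,
$$
\dim\Hom_{\cH_m}(M^\mu,D_\tau)=\sum_\la b_{\tau\la}\,K^{(k)}_{\la\mu}\,.
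$$
In particular,
$$
\dim D_\tau=\sum_\la b_{\tau\la}\,|Red(\sigma_\la)|\,,
$$
and $\dim D_\la\ge|Red(\sigma_\la)|$ for every $k$-bounded $\la$.
\end{corollary}

\begin{proof}
Since $\mu_1<e$, the parabolic subalgebra of type $\mu$ is semisimple.
Hence $M^\mu$ is projective, and it contains the projective cover of
$D_\tau$ with multiplicity $\dim\Hom(M^\mu,D_\tau)$. Its deformation to a
generic parameter has character $h_\mu$. Brauer reciprocity thus gives
$$
h_\mu=\sum_\tau\dim\Hom(M^\mu,D_\tau)\,G^{(e)}_\tau[X;1]\,.
$$
Now compare with \eqref{kkostka}. For the last assertions take
$\mu=(1^m)$, so that $M^\mu=\cH_m$.
\end{proof}

\begin{example}
For $k=2$ and $e=3$,
$$
s^{(2)}_{22}=G^{(3)}_{22}+t\,G^{(3)}_{31}\,,\qquad
s^{(2)}_{211}=G^{(3)}_{211}+t\,G^{(3)}_{31}\,,\qquad
s^{(2)}_{1111}=G^{(3)}_{1111}+t\,G^{(3)}_{211}\,.
$$
These three partitions have $1$, $2$ and $1$ standard $2$-tableaux. The
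modules $D_{31},D_{22},D_{211},D_{1111}$ therefore have dimensions $1+2$,
$1$, $2+1$ and $1$. These are the values at $q=t=1$ of the coefficients in
the second line of Example~\ref{exmac}.
\end{example}

Our argument works in characteristic zero. We leave open whether the
$k$-Schur functions are also characters of projective $S_m$-modules in
every characteristic $p>k$.

\end{document}
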